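\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathscr{F}_k}

\title{A short proof of the Tur\'an theorem for digraphs avoiding distinct walks of a given length with the same endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge 4$ and $n\ge k+4$. Huang, Lyu and Qiao found the maximum size of a digraph of order $n$ with at most one walk of length $k$ from any vertex to any vertex, and found the extremal digraphs when $k\ge 5$ and $n\ge k+5$. We give a short, self-contained proof of both statements in their full ranges, with or without loops.
\end{abstract}

\section{Introduction}

Tur\'an's theorem says that, among the graphs of order $n$ with no complete subgraph on $k+1$ vertices, the balanced complete $k$-partite graph is the only one with the most edges. This paper concerns a problem on digraphs whose answer is given by orientations of the same graph.

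Our digraphs are finite and have no parallel arcs, but they may have loops and pairs of opposite arcs. A digraph without loops is {\it strict}. Walks, paths and cycles are directed, and their {\it length} is their number of arcs; thus a loop is a cycle of length 1. The {\it order} of a digraph $D$ counts its vertices, and its {\it size} $a(D)$ counts its arcs.

Call $D$ {\it $\F$-free} if for all vertices $u$ and $v$, possibly equal, at most one walk of length $k$ leads from $u$ to $v$. Equivalently, the $k$-th power of the adjacency matrix of $D$ is a 0-1 matrix. Write $ex(n,\F)$ for the largest size of an $\F$-free digraph of order $n$, and $Ex(n,\F)$ for the set of such digraphs that attain it. Zhan \cite[p.~234]{ZH} raised the matrix form of the following problem.

\begin{problem}\label{pro}
Find $ex(n,\F)$ and $Ex(n,\F)$.
\end{problem}

Wu \cite{WU} settled the case $k=2$, and Huang and Zhan \cite{HZ} the case $k\ge n-1\ge 4$. The general theorem, Theorem \ref{main} below, is due to Huang, Lyu and Qiao \cite{HLQ}. Later Lyu \cite{L4} described $Ex(n,\mathscr{F}_4)$ for $n\ge 8$, and Huang and Lyu \cite{HL3} treated $k=3$ for $n\ge 16$. Lyu \cite{Lt,Ln} also studied digraphs with a bounded number of walks of length $k$ between any two vertices, using induction from an analogue of the Huang--Zhan theorem.

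The proof in \cite{HLQ} starts from the results of \cite{HZ} and classifies the extremal matrices of orders $k+2$, $k+3$, $k+4$ and $k+5$ in turn. Order $k+4$ alone has four families and needs a long case analysis. We avoid these classifications and use no earlier result on Problem \ref{pro}. Instead we count nonadjacent pairs of vertices, once around a shortest cycle and once around a longest path. The two counts give the initial cases directly, and the induction step then comes down to exchanging one vertex in one walk.

Several ingredients are borrowed. Induction by deleting one vertex is also the plan of \cite{HLQ}, and for graphs it is classical; see Dirac \cite{DI}. Lemma \ref{nowalk} is the easy acyclic case of the Gallai--Hasse--Roy--Vitaver argument. Restrictions on cycles that meet or are joined by an arc, as in Claim 1 below, occur in \cite{HZ} and \cite[Lemmas 6 and 7]{Ln}. The closest precursor of Lemma \ref{cycle} that we know is \cite[Lemma 10]{Ln}, on a cycle completely joined to a tournament. Excluding arcs between a vertex and a path in pairs is a standard device; compare \cite[Lemma 5]{HLQ} and \cite{JPS}. Our contribution is the two inequalities in Lemmas \ref{cycle} and \ref{path}, together with the shorter induction step.

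Section 2 states the theorem, Section 3 treats the initial cases, and Section 4 carries out the induction. Section 5 comments on the two inequalities.

\section{Main result}

We write $u\to v$ if $(u,v)$ is an arc, and then call $u$ a {\it predecessor} of $v$ and $v$ a {\it successor} of $u$. For disjoint, possibly empty, sets $V_1,\ldots,V_k$, let $T(V_1,\ldots,V_k)$ be the digraph on their union in which $u\to v$ exactly when $u\in V_i$ and $v\in V_j$ with $i<j$. It is a {\it balanced $k$-blow-up} if the cardinalities of the {\it parts} $V_i$ differ by at most one.

Let $n=sk+t$ with $0\le t<k$. A balanced $k$-blow-up of order $n$ has $t$ parts with $s+1$ vertices and $k-t$ parts with $s$ vertices, in any order. These are the digraphs called $(s,k,t)$-completely transitive tournaments in \cite{HLQ}. They all have size
$$\tau(n)=\binom n2-\binom s2k-st.$$

\begin{theorem}[\cite{HLQ}]\label{main}
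If $k\ge 4$ and $n\ge k+4$, then $ex(n,\F)=\tau(n)$. If $k\ge 5$ and $n\ge k+5$, then $Ex(n,\F)$ consists exactly of the balanced $k$-blow-ups of order $n$.
\end{theorem}

A balanced $k$-blow-up has no walk of length $k$, so $ex(n,\F)\ge\tau(n)$. It also has no loop. Hence the theorem, which we prove with loops allowed, implies the same statement for strict digraphs. Throughout the rest of the paper, $k\ge 4$.

\section{$ex(k+4,\F)$ and $Ex(k+5,\F)$}

Two distinct vertices are {\it adjacent} if an arc joins them in at least one direction; otherwise they form a {\it missing pair}. A cycle is {\it short} if its length is 1 or 2. A digraph $D$ of order $n$ with $\mu$ missing pairs and $r$ short cycles satisfies
\begin{equation}\label{count}
a(D)=\binom n2-\mu+r.
\end{equation}
A set of pairwise nonadjacent vertices is {\it independent}. If it has $p\ge 0$ vertices, then the number of missing pairs in it is
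\begin{equation}\label{indep}
\binom p2\ge\max\{p-1,\,2p-3\}.
\end{equation}

We begin with two simple facts.

\begin{lemma}\label{unique}
In an $\F$-free digraph, let $W$ be a walk of length at most $k$ that is a segment of a walk of length at least $k$. Then no other walk has the same length, initial vertex and terminal vertex as $W$. In particular, this holds for every walk of length at most $k$ that starts or ends on a cycle.
\end{lemma}

\begin{proof}
The walk $W$ is a segment of a walk of length exactly $k$. Substituting the other walk for $W$ would give a second walk of length $k$ with the same endpoints. A walk that starts or ends on a cycle can be prolonged indefinitely around that cycle.
\end{proof}

\begin{lemma}\label{nowalk}
If a digraph $D$ of order $n$ has no walk of length $k$, then $a(D)\le\tau(n)$, with equality only if $D$ is a balanced $k$-blow-up.
\end{lemma}

\begin{proof}
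Put $v$ in $V_i$ if a longest walk ending at $v$ has length $i-1$. Then $D$ is a spanning subgraph of $T(V_1,\ldots,V_k)$, which has size $\sum_{i<j}|V_i||V_j|$. If two parts differ in cardinality by at least two, then moving a vertex from the larger to the smaller strictly increases this sum. Both assertions follow.
\end{proof}

The next two lemmas deal with digraphs that do have a walk of length $k$.

\begin{lemma}\label{cycle}
If an $\F$-free digraph $D$ of order $n$ has a cycle, then
$$a(D)\le\binom n2-(n-4).$$
\end{lemma}

\begin{proof}
Let $D$ have $r$ short cycles. By (\ref{count}), we must find $n-4+r$ missing pairs.

\medskip
{\bf Claim 1.} {\it Distinct short cycles are vertex-disjoint, and no walk of length $1$ or $2$ leads from one to another.}
\medskip

Two short cycles through a vertex would give two closed walks of length 2 at that vertex, contrary to Lemma \ref{unique}. Now let $W$ be a walk of length 1 or 2 from a short cycle $C_1$ to another one $C_2$. We may precede $W$ by two steps on $C_1$, or follow it by two steps on $C_2$. The resulting walks have the same endpoints and the same length, which is at most 4. They differ, since the third vertex lies on $C_1$ in the first and on $C_2$ in the second. This contradicts Lemma \ref{unique} and proves Claim 1.

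\medskip
Let $C$ be a shortest cycle of $D$ and let $g$ be its length. Divide the vertices outside $C$ into three sets. Let $X$ consist of those that are predecessors of every vertex of $C$, let $Y$ consist of those not in $X$ that are successors of every vertex of $C$, and let $Z$ consist of the rest. If $r>0$, then $C$ is short, and by Claim 1 the other $r-1$ short cycles lie in $Z$.

\medskip
{\bf Claim 2.} {\it The sets $X$ and $Y$ are independent, and each $z\in Z$ forms a missing pair with some vertex of $C$.}
\medskip

Let $u\to v$ be an arc of $C$. An arc $x\to x'$ in $X$ would give the two walks $x\to x'\to v$ and $x\to u\to v$, contrary to Lemma \ref{unique}. The argument for $Y$ is symmetric.

Suppose that $z\in Z$ is adjacent to every vertex of $C$. As $z\notin X\cup Y$, some but not all vertices of $C$ are predecessors of $z$. So there is a walk $v_0\to v_1\to v_2\to v_3$ along $C$, possibly with repeated vertices, such that $v_1\to z\to v_2$. By Lemma \ref{unique}, neither $v_0\to z\to v_2$ nor $v_1\to z\to v_3$ is a walk. Hence $z\to v_0$ and $v_3\to z$, and $D$ has the distinct walks
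$$\left\{\begin{array}{l}
v_1\to z\to v_0\to v_1\to v_2,\\
v_1\to v_2\to v_3\to z\to v_2.
\end{array}\right.$$
This contradicts Lemma \ref{unique} and proves Claim 2.

\medskip
Mark all missing pairs inside $X$ and inside $Y$, and for each $z\in Z$ mark one missing pair between $z$ and $C$. We count the marked pairs by (\ref{indep}).

\medskip
{\it Case 1.} $X$ or $Y$ is empty. At least $n-g-1$ pairs are marked, so it suffices to find $g+r-3$ unmarked missing pairs.
\begin{itemize}
\item If $g\ge 3$, then $r=0$. A shortest cycle has no chord, so a vertex of $C$ lies in $g-3$ missing pairs inside $C$.
\item If $g=2$, pick a vertex on each of the other $r-1$ short cycles. By Claim 1, each is nonadjacent to both vertices of $C$. This gives $r-1$ unmarked pairs.
\item If $g=1$, pick $r-1$ vertices in the same way. By Claim 1, they form an independent set. This gives at least $r-2$ unmarked pairs.
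\end{itemize}

{\it Case 2.} There are vertices $x\in X$ and $y\in Y$. A walk of length $k$ from $x$ to $y$ may enter $C$ at any vertex, take $k-2$ steps on $C$, and leave for $y$. Therefore $g=1$, and at least $(|X|-1)+(|Y|-1)+|Z|=n-3$ pairs are marked.

Let $C'$ be any other short cycle. By Claim 1, no arc goes from $C'$ to $x$ or from $y$ to $C'$. If $x$ and $y$ were both adjacent to every vertex $v$ of $C'$, we would thus have $x\to v\to y$ for all such $v$, and $C'$ would give a second walk of length $k$ from $x$ to $y$. So there is a missing pair between $C'$ and $\{x,y\}$. These $r-1$ pairs are distinct and unmarked, which brings the total to $n-4+r$.
\end{proof}

\begin{lemma}\label{path}
If an acyclic $\F$-free digraph $D$ of order $n$ has a walk of length $k$, then
$$a(D)\le\binom n2-2(n-k-2).$$
\end{lemma}

\begin{proof}
Every walk in $D$ is a path. Let $P=v_0\to\cdots\to v_m$ be a longest one, so that $m\ge k$. Let $S$ be the set of vertices with no predecessor, $S'$ the set of other vertices with no successor, and $R$ the set of vertices outside $S$, $S'$ and $P$. Then $S$ meets $P$ exactly in $v_0$, and $S'$ meets $P$ exactly in $v_m$. Thus
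$$|S|+|S'|+|R|=n-m+1.$$
We count three disjoint families of missing pairs.

\medskip
{\it Pairs inside $S$ or inside $S'$.} Both sets are independent, so by (\ref{indep}) there are at least $2|S|+2|S'|-6$ such pairs.

\medskip
{\it Pairs inside $P$.} Fix $d$ with $2\le d\le m-k+1$. If $0\le i\le k-1$ and $v_i$ is adjacent to $v_{i+d}$, then, as $D$ is acyclic,
$$v_0\to\cdots\to v_i\to v_{i+d}\to\cdots\to v_{k+d-1}$$
is a path of length $k$. Its endpoints do not depend on $i$, so at least $k-1$ of these $k$ pairs are missing. Summing over $d$ gives at least $(k-1)(m-k)\ge 2(m-k)$ pairs.

\medskip
{\it Pairs between $R$ and $P$.} Let $x\in R$. Since $x$ has a predecessor and $P$ is longest, neither $v_0$ nor $v_1$ is a successor of $x$. Likewise, neither $v_{m-1}$ nor $v_m$ is a predecessor of $x$. Let $i$ be the least positive integer such that none of $v_{i+1},\ldots,v_m$ is a predecessor of $x$. Then $1\le i\le m-2$. None of $v_0,\ldots,v_i$ is a successor of $x$: we have just seen this for $i=1$, and for $i>1$ it holds because $v_i\to x$ and $D$ is acyclic.

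By Lemma \ref{unique}, neither $v_{i-1}\to x\to v_{i+1}$ nor $v_i\to x\to v_{i+2}$ is a walk. Hence $x$ is nonadjacent to one of $v_{i-1},v_{i+1}$ and to one of $v_i,v_{i+2}$. This gives at least $2|R|$ pairs.

\medskip
Altogether there are at least $2(n-m+1)-6+2(m-k)=2(n-k-2)$ missing pairs. Now apply (\ref{count}) with $r=0$.
\end{proof}

\begin{corollary}\label{base}
We have $ex(k+4,\F)=\tau(k+4)$. If $k\ge 5$, then $Ex(k+5,\F)$ consists exactly of the balanced $k$-blow-ups of order $k+5$.
\end{corollary}

\begin{proof}
Let $D$ be an $\F$-free digraph of order $n$ with a walk of length $k$. By Lemmas \ref{cycle} and \ref{path},
$$a(D)\le\binom n2-\min\{n-4,\,2(n-k-2)\}.$$
For $n=k+4$ this bound is $\binom n2-4=\tau(n)$. For $n=k+5$ and $k\ge 5$ it is $\binom n2-6=\tau(n)-1$. Lemma \ref{nowalk} covers all the other digraphs.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $d(x)$ be the number of arcs incident with a vertex $x$, a loop being counted once, so that $a(D-x)=a(D)-d(x)$. The following standard lemma selects the vertex to be deleted.

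\begin{lemma}\label{degree}
Let $n\ge k+2$ and $\delta=n-\lceil n/k\rceil$. Then $\tau(n)-\tau(n-1)=\delta$, and every digraph of order $n$ and size at most $\tau(n)+1$ has a vertex $x$ with $d(x)\le\delta$.
\end{lemma}

\begin{proof}
In a balanced $k$-blow-up of order $n$, each vertex of a largest part meets $\delta$ arcs, and each other vertex meets $\delta+1$ arcs. Deleting a vertex of the first kind leaves a balanced $k$-blow-up, which proves the identity. As $n\ge k+2$, at least three vertices are of the first kind, so $2\tau(n)\le n(\delta+1)-3$. In the given digraph we therefore have $\sum_x d(x)\le 2\tau(n)+2<n(\delta+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove each statement by induction on $n$, starting from Corollary \ref{base}.

Let $n\ge k+5$, and suppose that some $\F$-free digraph $D$ of order $n$ has more than $\tau(n)$ arcs. After deleting arcs we may assume that $a(D)=\tau(n)+1$. The vertex $x$ from Lemma \ref{degree} then satisfies $a(D-x)>\tau(n-1)$, contrary to the induction hypothesis. This proves the first statement.

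Now let $k\ge 5$, $n\ge k+6$ and $D\in Ex(n,\F)$, and take $x$ from Lemma \ref{degree}. Then $a(D-x)\ge\tau(n-1)$, and equality holds by the first statement. Hence
\begin{equation}\label{dx}
d(x)=\delta=n-1-q,\qquad\text{where } q=\lfloor (n-1)/k\rfloor\ge 1.
\end{equation}
By induction, $D-x$ is a balanced $k$-blow-up $T(V_1,\ldots,V_k)$. Every part has at least $q$ vertices. Since $n-1\ge k+5$ and $k\ge5$, at least five parts have two or more vertices.

Suppose that $x$ has a loop. If $x$ had predecessors $u$ and $v$ in different parts, say with $u\to v$, then the walks $u\to v\to x$ and $u\to x\to x$ would contradict Lemma \ref{unique}. So at most one part contains predecessors of $x$, and likewise at most one contains successors. Then $d(x)\le n-(k-2)q\le n-3q$, contrary to (\ref{dx}). Thus $x$ has no loop.

Let $i$ be the largest index such that $V_i$ contains a predecessor of $x$, with $i=0$ if there is none. Let $j$ be the smallest index such that $V_j$ contains a successor of $x$, with $j=k+1$ if there is none. Then $D$ has a walk
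$$u_1\to\cdots\to u_i\to x\to w_j\to\cdots\to w_k\qquad(u_h,w_h\in V_h)$$
of length $k+i+1-j$, where the portion before or after $x$ may be empty.

Suppose that $j\le i+1$, so that this length is at least $k$. Choose an index $h\notin\{1,i,j,k\}$ with $|V_h|\ge 2$. Then $1<h<i$ or $j<h<k$. In either case the walk has three consecutive vertices in $V_{h-1}$, $V_h$, $V_{h+1}$, and the middle one can be exchanged for another vertex of $V_h$. This contradicts Lemma \ref{unique}.

Therefore $j\ge i+2$, and $D$ is a subgraph of $T(V_1,\ldots,V_{i+1}\cup\{x\},\ldots,V_k)$. In particular, $D$ has no walk of length $k$, and by Lemma \ref{nowalk} it is a balanced $k$-blow-up. Conversely, every balanced $k$-blow-up of order $n$ is $\F$-free and has size $\tau(n)$.
\end{proof}

\section{Further discussion}

Lemma \ref{cycle} also yields the theorem of Huang and Zhan \cite{HZ} from which the original proof starts. Let $k\ge n-1\ge 4$. By the lemma, an $\F$-free digraph of order $n$ with at least $\binom n2$ arcs is acyclic, and so it is a transitive tournament. Conversely, that tournament has at most one walk of length $k$. Hence it is the unique extremal digraph.

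Lemma \ref{path} accounts for the two thresholds on $n$ in Theorem \ref{main}. Following \cite{HLQ}, consider the digraph $T(V_1,\ldots,V_{k+1})$ in which $V_2,\ldots,V_k$ are single vertices. It is $\F$-free, since a walk of length $k$ in it is determined by its endpoints. For $(|V_1|,|V_{k+1}|)=(2,2)$ and $(3,2)$ it has order $k+3$ and $k+4$, respectively, and attains equality in Lemma \ref{path}. The first digraph has size $\tau(k+3)+1$, so the formula fails for $n=k+3$. The second has size $\tau(k+4)$ and contains a walk of length $k$, so the characterization fails for $n=k+4$.

\end{document}
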